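\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\bf P}}
\newcommand{\C}{{\bf C}}
\DeclareMathOperator{\ord}{ord}

\title{The nine-point problem for the Watt six-bar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that exactly \(26370\) complex Watt II six-bar linkages generate a function with nine general prescribed values.
We also find the count when the two four-bars that make up the linkage are joined by gears of an arbitrary ratio.
\end{abstract}

\maketitle

\section{Introduction}
Let \(\Lambda\) be a planar linkage with one degree of freedom and two distinguished links, the input and the output, hinged to the ground.
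Record their rotations by unit complex numbers \(u\) and \(v\).
As \(\Lambda\) moves, the point \((u,v)\) traces an algebraic curve, so \(\Lambda\) computes an algebraic function.
The \emph{function generation problem} asks for all linkages of a given type whose curve contains prescribed \emph{accuracy points}.
With as many points as parameters, there are finitely many complex solutions, and the first question is how many.
Our main result (Theorem~\ref{thm:main}) answers this question for the Watt II six-bar.

A four-bar has five parameters, and its problem has three solutions.
The next linkages have six bars, and they give three types of function generator.
The Watt II type, which consists of two four-bars in series, has nine parameters.
The Stephenson II and III types have eleven.
To our knowledge, none of the three counts had been determined.
Our method also allows a pair of gears between the two four-bars.
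Table~\ref{tab:counts} lists the first few answers.

\begin{table}[ht]
\begin{tabular}{lr}
\toprule
Gear ratio & Linkages through nine general points\\
\midrule
\(1:1\) (the Watt II six-bar) & \(26370\)\\
\(1:2\) & \(720594\)\\
\(1:3\) & \(4215546\)\\
\(2:3\) & \(72618666\)\\
\bottomrule
\end{tabular}
\medskip
\caption{The number of complex solutions of the nine-point problem.}
\label{tab:counts}
\end{table}

Six-bar function generators have been studied since Svoboda \cite{svo} used them as computing devices.
See \cite{mcl,dck} for early numerical work, \cite{pm} for eight accuracy points, and \cite{ple,bb1} for estimated root counts of other six-bar problems.
For the nine-point problem, the only count we know of is a numerical estimate of Baskar and Bandyopadhyay \cite{bb2}.
We recall their figure as \(25630\), but we have not been able to verify this quotation.
Such estimates do not prove that all roots were found, and they can fall short.
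For example, Breiding, Rose, and Timme \cite{brt} certified \(92752\) roots of a system from \cite{pm}, more than had been reported.
The closest rigorous result concerns Alt's problem \cite{alt} on four-bar coupler curves through nine points.
Wampler, Morgan, and Sommese \cite{wms} found \(1442\) such curves numerically, and Brysiewicz \cite{bry} recently proved that this number is correct, using tropical methods and certified computation.
Our proof uses intersection theory and needs no computer.

\subsection{Main theorem}
A four-bar whose grounded links have rotations \(u\) and \(s\) satisfies an equation \(F(s,u)=0\), where
\begin{equation}\label{eq:fourbar}
F(s,u)=s\left((a_0+a_1u+a_2s)(b_0+b_1u^{-1}+b_2s^{-1})-c\right).
\end{equation}
For a real four-bar, \(b_i=\overline a_i\); the \(a_i\) are the vectors along the ground and the two grounded links, and \(c\) is the squared length of the fourth link.
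We allow all seven constants to be complex.
Let \(X\) be the closure of the set of such \(F\), taken up to scale.
Then \(X\) has dimension \(5\), and its general point is a four-bar up to similarity.

Fix coprime positive integers \(p\) and \(q\).
Join two four-bars \(F(s,u)\) and \(F'(s',v)\) by gears that impose \((s,s')=(t^p,t^q)\).
For \(p=q=1\), the two four-bars share a link, and we get the Watt II six-bar.
The origin of the angle \(t\) is immaterial, so we let \(\C^*\) act on \(X\times X\) by scaling \(t\).
A \emph{linkage of ratio \(p:q\)} is an orbit of this action.
It \emph{passes through} \((u,v)\) if there is a \(t\in\C^*\) with
\[F(t^p,u)=F'(t^q,v)=0.\]

\begin{theorem}[Theorem~\ref{thm:real}]\label{thm:main}
The number of linkages of ratio \(p:q\) through nine general points of \((\C^*)^2\) is
\[
\begin{split}
N(p,q)={}&58248\,p^4q^4-92484\,p^2q^2+20664\,pq(p+q)+15984\,(p^2+q^2)\\
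&-129192\,pq+96540\,(p+q)-76578.
\end{split}
\]
All of them have multiplicity one, and they avoid any proper closed set of linkages fixed in advance.
In particular, the nine-point problem for the Watt II six-bar has exactly \(26370\) solutions.
\end{theorem}

\begin{remark}
Taking each four-bar up to similarity amounts to prescribing the ground pivots, as is usual in kinematics.
The substitution \((s',v)\mapsto(1/s',1/v)\) preserves \(X\), so the ratio \(p:-q\) has the same count as \(p:q\).
\end{remark}

\begin{remark}
We count complex solutions, and make no claim about how many are real.
We also do not treat the Stephenson types.
There, both loop equations involve the input, whereas our proof depends on the separation of \(u\) from \(v\).
\end{remark}

\subsection{Ideas in the proof}
The curve of a linkage is defined by a resultant \(R(u,v)\), and we need the degree of the rational map from linkages to resultants.
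We first insert an auxiliary rotation \(\gamma\) between the two four-bars.
The degree of the resulting family \(R_\gamma\) is an integral over a polytope.
Setting \(\gamma=1\) creates a base locus, where \(F\) and \(F'\) acquire matching roots that do not depend on \(u\) and \(v\).
We remove it by three rounds of blow-ups (Theorem~\ref{thm:res}), and compute the correction from the \(\C^*\)-weights of the normal cones.

Counting by an explicit resolution follows Aluffi and Faber \cite{af}.
Deopurkar and Patel \cite{dp} evaluate such counts by localisation, and obtain their resolution from a finite map by Zariski's main theorem; we use both devices.
The order of our blow-ups is modelled on the passage from quasi-maps to stable maps in \cite{mm}.

\subsection{Organisation}
Section~\ref{sec:blow} records a formula for weighted blow-ups.
Section~\ref{sec:four} describes \(X\) and the resultant.
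Section~\ref{sec:res} constructs the resolution, and Section~\ref{sec:loc} carries out the count.

\subsection{Conventions}
We work over \(\C\).
Chow groups have rational coefficients, and points of stacks are weighted by the inverse order of their stabilisers.
We write \([z^k]\Psi\) for the coefficient of \(z^k\) in \(\Psi\).
A prime marks an object attached to the second four-bar; in symmetric statements, it also exchanges \(p\) and \(q\).

\section{Weighted blow-ups}\label{sec:blow}
Let \(M\) be a Deligne--Mumford stack and \(C\subset M\) a proper substack, cut out locally by functions \(c_i\) with positive weights \(w_i\).
The weighted blow-up \(\widetilde M\to M\) is obtained locally as follows.
We substitute \(c_i=\epsilon^{w_i}\widetilde c_i\), take the closure of the locus \(\epsilon\neq0\), delete the locus where all the \emph{rescaled coordinates} \(\widetilde c_i\) vanish, and divide by \(\C^*\).
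The exceptional divisor \(E=\{\epsilon=0\}\) is the projectivised weighted normal cone.
See \cite{ao} for the foundations.

In all our cases, the cone is a complete intersection in a graded vector bundle on \(C\).
Suppose the bundle has Chern roots \(n_i\) of weights \(w_i\), and the equations have weights \(d_j\) and take values in line bundles of classes \(r_j\).
Set
\[e_C(z)=\frac{\prod_j(d_jz+r_j)}{\prod_i(w_iz+n_i)},\]
expanded in powers of \(1/z\).
This is the equivariant class of the cone, localised at its vertex.

\begin{lemma}\label{lem:blow}
Let \(\Psi(z)\) be a polynomial whose coefficients are polynomials in Chern classes on \(M\).
Then
\[\int_{\widetilde M}\Psi(-E)-\int_M\Psi(0)=-\int_C[z^0]\,\Psi(z)e_C(z).\]
\end{lemma}
\begin{proof}
The class \(-E\) restricts on \(E\) to \(\theta=c_1(O(1))\).
So, for \(k\geq1\), the class \((-E)^k\) is the push-forward of \(-\theta^{k-1}\) from \(E\).
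On the ambient weighted projective bundle, \(\theta^{k-1}\) pushes forward to \([z^{-k}]\prod(w_iz+n_i)^{-1}\) on \(C\).
In this bundle, \(E\) has class \(\prod(d_j\theta+r_j)\).
The formula follows by linearity.
\end{proof}
The difference on the left depends only on a neighbourhood of \(C\).
We may therefore apply the lemma to a projective variety that is given a stack structure only near \(C\).

\section{Four-bars and the resultant}\label{sec:four}
We expand \eqref{eq:fourbar} in two ways:
\[F=F_0+F_1s+F_2s^2=u\,f(s)+h(s)+u^{-1}s\,g(s).\]
Here \(f=f_0+f_1s\), \(g=g_0+g_1s\), and \(h=h_0+h_1s+h_2s^2\).
We call the Laurent polynomials
\[F_0=f_0u+h_0,\qquad F_1=f_1u+h_1+g_0u^{-1},\qquad F_2=h_2+g_1u^{-1}\]
the \emph{levels} of \(F\).
Comparing coefficients shows that \(X\subset\P^6\) is the cubic hypersurface
\begin{equation}\label{eq:cubic}
f_0g_0h_2=f_1g_1h_0.
\end{equation}
The affine cone over \(X\) is normal, and \eqref{eq:cubic} is linear in each level.

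A \emph{constant root} of \(F\) is an \(s\in\C^*\) such that \(F(s,u)=0\) for all \(u\).
Let \(S\subset X\) be the subscheme where \(1\) is a constant root.
It is cut out by the three equations \(f(1)=g(1)=h(1)=0\).
In the \(\P^3\) with coordinates \(f_0,h_0,g_1,h_2\), it is the surface
\begin{equation}\label{eq:S}
f_0g_1(h_0-h_2)=0.
\end{equation}
If \(F\) has two constant roots, counted with multiplicity, then \(f=g=0\).
For \(\zeta\in\C^*\), set
\[G_\zeta=(s-1)(s-\zeta)\in S.\]

\begin{proposition}\label{prop:coords}
Near \(G_\zeta\), normalise \(h_2=1\).
\begin{enumerate}
\item Suppose \(\zeta\neq1\).
Let \(\sigma_1,\sigma_2\) be the roots of \(h\) near \(1,\zeta\), and set
\[\xi_i=\frac{f(\sigma_i)}{\sigma_i\,\partial_sh(\sigma_i)},\qquad \eta_i=\frac{g(\sigma_i)}{\partial_sh(\sigma_i)}.\]
Then \(\log\sigma_1,\log(\sigma_2/\zeta),\xi_1,\eta_1,\xi_2,\eta_2\) are local coordinates on \(\P^6\).
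The equation of \(X\) is \(\xi_1\eta_1=\xi_2\eta_2\), and those of \(S\) in \(X\) are \(\log\sigma_1=\xi_1=\eta_1=0\).
\item Suppose \(\zeta=1\).
Write
\[h=(s-\sigma)^2-e,\qquad f=f_1(s-\sigma)+\xi,\qquad g=g_1(s-\sigma)+\eta.\]
Then \(\sigma-1,f_1,g_1,e,\xi,\eta\) are local coordinates on \(\P^6\).
The equation of \(X\) is
\[\sigma(\xi g_1+\eta f_1)=\xi\eta+ef_1g_1,\]
and those of \(S\) in \(X\) are \(e=(\sigma-1)^2\), \(\xi=f_1(\sigma-1)\), and \(\eta=g_1(\sigma-1)\).
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), the linear polynomials \(f\) and \(g\) are determined by their values at \(\sigma_1\) and \(\sigma_2\).
Equation \eqref{eq:cubic} says that \(f(s)g(s)/s\) takes the same value at these two points, and we have \(\partial_sh(\sigma_1)=-\partial_sh(\sigma_2)\).
Part (2) is a substitution in \eqref{eq:cubic}.
\end{proof}

We give \(e,\xi,\eta\) weight \(2\), and all the other coordinates weight \(1\).
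Three numbers attached to \(\zeta\) will enter the count.
Let \(w\) be the weight of the equations of \(S\), and \(\delta\) the multiplicity of \(S\) at \(G_\zeta\).
Let \(\kappa\) be the weighted order of the equation of \(X\) divided by the product of the weights.
For \(\zeta\neq1\), we halve \(\kappa\), to allow for the two orderings of the roots.
Thus
\begin{equation}\label{eq:wdk}
(w,\delta,\kappa)=\begin{cases}(1,2,1)&\text{if }\zeta\neq1,\\(2,3,3/8)&\text{if }\zeta=1.\end{cases}
\end{equation}

We now turn to the resultant.
Let \(s_1,s_2\) be the roots of \(F\), and \(s_1',s_2'\) the roots of \(F'\).
They are algebraic functions of \(u\) and of \(v\), respectively.
For a new variable \(\gamma\), set
\[R_\gamma=F_2^{2q}F_2'^{\,2p}\prod_{i,j}\left(\gamma s_i^q-s_j'^{\,p}\right).\]
This is a Laurent polynomial in \(u,v,\gamma\), whose coefficients are forms of bidegree \((2q,2p)\) on \(X\times X\), all of the same \(\C^*\)-weight.
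Up to sign, \(R=R_1\) is the resultant of \(F(t^p,u)\) and \(F'(t^q,v)\) with respect to \(t\).

\begin{lemma}\label{lem:reduced}
For a general linkage, the curve \(R=0\) in \((\C^*)^2\) is reduced.
\end{lemma}
\begin{proof}
The four roots of \(R_\gamma\) in \(\gamma\) are distinct, and its extreme coefficients \(F_0^{2q}F_2'^{\,2p}\) and \(F_2^{2q}F_0'^{\,2p}\) are coprime.
So \(R_\gamma\) is square-free, and it remains so for a general value of \(\gamma\).
Changing this value amounts to scaling \(s\) in \(F\) alone, which preserves \(X\).
\end{proof}

Let \(\Delta\subset{\bf R}^3\times{\bf R}^3\) be the polytope of pairs
\begin{equation}\label{eq:delta}
m=q\,(1-\alpha-\rho,\ 2\alpha,\ 1-\alpha+\rho),\qquad m'=p\,(1-\alpha'+\rho,\ 2\alpha',\ 1-\alpha'-\rho)
\end{equation}
with non-negative entries and \(\alpha+\alpha'\leq1\).
Its six vertices are given by
\[(\alpha,\alpha',\rho)=(0,0,\pm1),\quad(1,0,0),\quad(0,1,0),\quad(\tfrac12,\tfrac12,\pm\tfrac12).\]
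Consider an arc in \(X\times X\) along which no level vanishes identically.
Define the order of a polynomial in \(u,v,\gamma\) to be the least order of its coefficients.
This is a valuation, and we extend it to the roots.

\begin{proposition}\label{prop:orders}
Along such an arc, we have
\begin{align}
\ord R_\gamma&=\min_{(m,m')\in\Delta}\ \sum_{k=0}^2\left(m_k\ord F_k+m_k'\ord F_k'\right),\label{eq:ord1}\\
\ord R-\ord R_\gamma&=\sum_{i,j}\max\left(0,\ \ord(s_i^q/s_j'^{\,p}-1)\right).\label{eq:ord2}
\end{align}
\end{proposition}
\begin{proof}
Set \(\phi_k=\ord F_k\) and \(\lambda_i=\ord s_i\), with \(\lambda_1\leq\lambda_2\).
Since \(\gamma\) is an independent variable,
\[\ord R_\gamma=2q\phi_2+2p\phi_2'+\sum_{i,j}\min(q\lambda_i,p\lambda_j').\]
Equation \eqref{eq:ord2} follows.
Neither side of \eqref{eq:ord1} changes if we replace \(\phi_1\) by \(\min(\phi_1,(\phi_0+\phi_2)/2)\), and likewise for \(\phi_1'\).
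After this replacement, \(\lambda_1=\phi_1-\phi_2\) and \(\lambda_2=\phi_0-\phi_1\).
The last display is then the least of six linear forms, one for each way to interleave \(q\lambda_1\leq q\lambda_2\) with \(p\lambda_1'\leq p\lambda_2'\).
Their coefficient vectors are the six vertices of \(\Delta\).
\end{proof}

\section{Complete parametrisation of the resultants}\label{sec:res}
The coefficients of \(R_\gamma\) define a rational map from \(X\times X\) to a projective space, constant on \(\C^*\)-orbits.
We shall see that its general fibre consists of finitely many orbits.
Let \(M\) be the normalisation of its closed image in the field \(\C(X\times X)^{\C^*}\), and let \(L\) be the hyperplane class.
Then \(M\) is a projective model of the space of linkages, of dimension \(9\).
The coefficients of \(R\) are sections of \(L\).
Our aim in this section is to resolve their base locus.

We first give charts on \(M\).
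Start with the open subset of \(X\times X\) where each of \(F\) and \(F'\) has at least two non-zero levels.
In it, the loci \(F_0=F_0'=0\) and \(F_2=F_2'=0\) are disjoint.
Blow them up, giving the coefficients of \(F\) weight \(p\) and those of \(F'\) weight \(q\).
Call the result \(U\), with exceptional divisors \(D_0\) and \(D_\infty\).
Near \(D_0\), we have
\[F_0=\epsilon^p\widetilde F_0,\qquad F_0'=\epsilon^q\widetilde F_0',\]
and \eqref{eq:cubic} keeps its form.
Hence \(U\) is normal and a local complete intersection, and \(\C^*\) acts on it with finite stabilisers.
Let \(H\) and \(H'\) be the hyperplane classes of the two factors.

\begin{proposition}\label{prop:charts}
The map \(U\dashrightarrow M\) is regular, and \(L\) pulls back to
\[2qH+2pH'-pq(D_0+D_\infty).\]
It identifies the quotient by \(\C^*\) of any sufficiently small invariant open subset of \(U\) with an open subset of \(M\).
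\end{proposition}
\begin{proof}
Off \(D_0\cup D_\infty\), the polynomial \(R_\gamma\) is non-zero.
Its non-zero roots in \(\gamma\) are the ratios \(s_j'^{\,p}/s_i^q\) formed from the roots other than \(0\) and \(\infty\), and each of \(F,F'\) has at least one such root.
By fixing first \(v\) and then \(u\), we recover these roots up to the action of \(\C^*\) and finitely many choices.
They determine \(F\) up to a power of \(s\) and a factor that depends only on \(u\).
This factor divides \(R_\gamma\), so it too has finitely many possibilities.
The same holds for \(F'\).

Near \(D_0\), the polynomial \(R_\gamma\) is divisible by \(\epsilon^{pq}\).
On \(D_0\), the quotient is
\[\pm\gamma\left(\gamma(-F_1)^qF_2'^{\,p}-(-F_1')^pF_2^q\right)\left(\gamma(-\widetilde F_0)^qF_1'^{\,p}-(-\widetilde F_0')^pF_1^q\right),\]
which is non-zero.
The first bracket determines \(F_1,F_2,F_1',F_2'\) as before.
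The second then determines \((\widetilde F_0:\widetilde F_0')\) up to finitely many choices.
The divisor \(D_\infty\) is symmetric.

So the map is regular, and each fibre consists of finitely many orbits.
The stack \([U/\C^*]\) is covered by quotients of normal affine varieties by tori acting with finite stabilisers.
Their coarse spaces map birationally and quasi-finitely to the normal variety \(M\).
By Zariski's main theorem, these maps are open immersions.
\end{proof}

Suppose two distinct orbits in \(U\) have the same image.
Then an arc through that image has roots at two different scales, with one root of \(F\) and one of \(F'\) at each scale.
So the orbits lie in \(D_0\) and \(D_\infty\), with all six rescaled levels non-zero, and their stabilisers are trivial.
Consequently, the charts \([U/\C^*]\) give a well-defined stack structure on the image of \(U\).
We use this structure from now on.

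Let \(A\subset U\) be the zero scheme of the six equations
\begin{equation}\label{eq:six}
f(1)=g(1)=h(1)=0,\qquad f'(1)=g'(1)=h'(1)=0.
\end{equation}
By \eqref{eq:S}, it is the strict transform of \(S\times S\).
It is proper, of dimension \(4\).
It contains the following subschemes, where \(\zeta^q=1\) and \(\zeta'^{\,p}=1\):
\begin{enumerate}
\item the surfaces \(B_\zeta=\{G_\zeta\}\times S\) and \(B'_{\zeta'}=S\times\{G_{\zeta'}\}\);
\item the curve \(\Gamma\cong\P^1\), which is the closure of \(\{(G_{t^p},G_{t^q})\mid t\in\C^*\}\);
\item the set \(P\) of the \(pq\) points \((G_\zeta,G_{\zeta'})\), all of which lie on \(\Gamma\).
\end{enumerate}
The coordinates of Proposition~\ref{prop:coords}(1) remain valid at the two ends of \(\Gamma\).
Indeed, near \(t=0\) we replace \(\sigma_2\) by \(\sigma_2/\epsilon^p\).
For \(\epsilon=0\) and \(\sigma_1=1\), we then find
\[\xi_1=f_1,\qquad \eta_1=g_0+g_1,\qquad \xi_2=-f_1-\widetilde f_0/\widetilde h_0,\qquad \eta_2=-g_0.\]
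The end \(t=\infty\) is symmetric.

Say that a pair of roots \((s_i,s_j')\) is \emph{matched} at a point of \(M\) if \(s_i^q/s_j'^{\,p}\) tends to \(1\) there, identically in \(u\) and \(v\).

\begin{proposition}\label{prop:base}
The base locus of \(R\) on \(M\) is the image of \(A\).
The number of matched pairs, counted with multiplicity, is four on the image of \(P\), two on the rest of the images of \(B_\zeta\), \(B'_{\zeta'}\), and \(\Gamma\), and one elsewhere on the base locus.
\end{proposition}
\begin{proof}
By \eqref{eq:ord2}, a point is in the base locus if and only if it has a matched pair.
Take an arc through the point, and scale \(t\) so that the two matched roots have order zero.
Their limits are algebraic over \(\C(u)\) and \(\C(v)\), respectively, and have a common power.
So both limits are constants.
As \(p\) and \(q\) are coprime, a unique further scaling makes both equal to \(1\).
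The limit of the arc in \(U\) then lies in \(A\).

Two matched pairs with the same root of \(F'\) give two constant roots of \(F\), with the same \(q\)-th power; this is \(B_\zeta\).
Two with the same root of \(F\) give \(B'_{\zeta'}\), and two with no root in common give \(\Gamma\).
Three matched pairs force the fourth, and give \(P\).
\end{proof}

We blow up \(U\) in two rounds.
First blow up \(P\), with the weights of Section~\ref{sec:four} on both factors.
Then blow up the strict transforms of \(B_\zeta\), \(B'_{\zeta'}\), and \(\Gamma\).
For \(B_\zeta\), use the weights of Section~\ref{sec:four} on the first factor, and weight \(1\) on the three equations of \(S\) in the second.
Treat \(B'_{\zeta'}\) symmetrically, and use the ordinary blow-up for \(\Gamma\).
Call the results \(U_2\to U_1\to U\).

Restricting the same coordinates to a slice of the \(\C^*\)-action, such as \(\sigma_1=1\) or \(\sigma=1\), defines blow-ups \(M_2\to M_1\to M\) along the images of these centres.
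The functions in Proposition~\ref{prop:coords} are semi-invariant, so the choice of slice does not matter.
Let \(E_1\) and \(E_2\) denote the exceptional divisors of the two rounds, on either space, and set
\[y=-E_1,\qquad z=-E_2.\]
Let \(A_2\to A_1\to A\) be the strict transforms of \(A\).

\begin{theorem}\label{thm:res}
The centres of the second round are disjoint.
The map \(A_2\to M_2\) is a regular embedding, and its image is the base scheme of \(R\), regarded as a section of \(L+4y+2z\).
Its normal bundle \(\mathcal N\) satisfies
\begin{equation}\label{eq:normal}
c(\mathcal N)=\frac{(1+H+wy+az)^3\,(1+H'+w'y+a'z)^3}{1+y+z}.
\end{equation}
Here the coefficients depend on the component of the exceptional divisor: \(w\) and \(w'\) are given by \eqref{eq:wdk}, and \((a,a')\) is \((w,1)\) over \(B_\zeta\), \((1,w')\) over \(B'_{\zeta'}\), and \((1,1)\) over \(\Gamma\).
\end{theorem}
\begin{proof}
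We work analytically near a base point, with \((u,v)\) near a general point \((u_0,v_0)\).
The base ideal is generated by the Taylor coefficients of \(R\) in \(u-u_0\) and \(v-v_0\).
This ideal does not change if we multiply \(R\) by a unit.
Set \(x_i=\log s_i^q\) and \(x_j'=\log s_j'^{\,p}\); at an end of \(\Gamma\), first divide the second pair of roots by their scale.
Up to a unit, \(R\) is the product of the \(x_i-x_j'\) over the matched pairs.

Suppose there is only one matched pair.
Both of its roots are then simple.
Since \(x_i\) depends only on \(u\) and \(x_j'\) only on \(v\), the base ideal is generated by \(x_i(u_0)-x_j'(v_0)\) and the Taylor coefficients of \(x_i(u)-x_i(u_0)\) and \(x_j'(v)-x_j'(v_0)\).
By the implicit function theorem, we may replace these last two functions by
\[F(s_i(u_0),u)\quad\text{and}\quad F'(s_j'(v_0),v).\]
The result is the ideal obtained by eliminating \(t\) from the six equations that say that \(t^p\) and \(t^q\) are constant roots.
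So \(A\) embeds in \(M\) here, with image the base scheme.

Next, consider a point of \(P\).
The \(x_i/q\) are the roots of a monic quadratic \(\Phi(x,u)\).
If we give \(x\) weight \(1\), then \(\Phi\) has weighted order \(2\).
Its initial form is
\begin{equation}\label{eq:init1}
\prod_{i=1}^2\left(x-\widetilde\sigma_i+u\widetilde\xi_i+u^{-1}\widetilde\eta_i\right)
\end{equation}
if \(\zeta\neq1\), and
\begin{equation}\label{eq:init2}
(x-\widetilde\sigma)^2-\widetilde e+u\left(\widetilde f_1(x-\widetilde\sigma)+\widetilde\xi\right)+u^{-1}\left(\widetilde g_1(x-\widetilde\sigma)+\widetilde\eta\right)
\end{equation}
if \(\zeta=1\).
Here \(\widetilde\sigma_i\) and \(\widetilde\sigma\) are the rescaled coordinates that give the positions of the roots.
The same holds for \(F'\).
Thus, on \(M_1\), the product \(\prod(x_i-x_j')\) is \(\epsilon^4\) times the corresponding product for the rescaled quadratics.

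We apply the term ``matched'' to the rescaled roots.
By \eqref{eq:init1} and \eqref{eq:init2}, four matched pairs at a point of \(E_1\) would force all the rescaled coordinates on the slice to vanish.
So there are at most two.
The same formulas show that there are two exactly on the projectivised tangent cones of \(B_\zeta\), \(B'_{\zeta'}\), and \(\Gamma\).
The two pairs single out one centre and one branch of it.
Hence the centres of the second round are disjoint, and their images in \(M_1\) have no self-intersections.

We repeat the argument along these centres.
Over \(B_\zeta\), the local equation is the value of the (possibly rescaled) quadratic \(\Phi\) at \(x_j'/q\), where \(x_j'\) is a simple root.
It has weighted order \(2\).
Over \(\Gamma\), it is \((x_1-x_1')(x_2-x_2')\), and the Taylor coefficients of the two factors together generate the ideal of \(\Gamma\).
In both cases, the second substitution extracts \(\epsilon^2\).
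Two matched pairs at a point of \(E_2\) would again force all the rescaled coordinates to vanish.
So every point of \(M_2\) has at most one matched pair.
The second paragraph of the proof, applied to the rescaled polynomials, now identifies the base scheme with the zero scheme of the rescaled equations \eqref{eq:six}.

On \(U_2\), the first three of these equations have been divided by \(wE_1+aE_2\), and the last three by \(w'E_1+a'E_2\).
By Proposition~\ref{prop:coords}, they are either rescaled coordinates, or they solve for \(\widetilde e,\widetilde\xi,\widetilde\eta\) and their primed analogues.
It follows that they cut out \(A_2\), and that \(A_2\to A_1\to A\) are the ordinary blow-ups along the same centres.
Since \(U_2\) is a local complete intersection and \(A_2\) has codimension \(6\) in it, the equations form a regular sequence.
Their bundle gives the numerator of \eqref{eq:normal}.
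Near \(A_2\), the map \(U_2\dashrightarrow M_2\) is regular and smooth of relative dimension one.
Its fibre coordinate is \(\log t\), divided by \(\epsilon\) at each round.
So its relative tangent bundle is \(O(-E_1-E_2)\).
The normal bundle \(\mathcal N\) is the quotient of the bundle of equations by this line bundle.
\end{proof}

Let \(M_3\to M_2\) be the blow-up along \(A_2\), with exceptional divisor \(E_3\).
By Theorem~\ref{thm:res}, the coefficients of \(R\) generate the line bundle \(L+4y+2z-E_3\).

\section{Localisation}\label{sec:loc}
We now compute the top self-intersection of this line bundle.
By Lemma~\ref{lem:blow}, it is
\begin{equation}\label{eq:two}
\int_{M_2}(L+4y+2z)^9-\int_{A_2}\Theta,\qquad\text{where}\quad\Theta=\frac{(1+L+4y+2z)^9}{c(\mathcal N)}.
\end{equation}
We apply the lemma twice more to each integral, to descend to \(M\) and \(A\).
This gives two main terms, together with corrections from \(\Gamma\), from the surfaces, and from \(P\).

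\begin{proposition}\label{prop:M}
We have \(\int_ML^9=58248\,p^4q^4\).
\end{proposition}
\begin{proof}
Grade the coordinate ring of \(X\times X\) by the degrees \((m,m')\) in the six levels.
Let \(\mathcal A_k\) be the sum of the graded pieces with \((m,m')\in k\Delta\).
The algebra \(\bigoplus\mathcal A_k\) is finitely generated.
By \eqref{eq:ord1} and the normality of \(M\), the elements of \(\mathcal A_k\) are sections of \(kL\) without common zeros.
The affine span of \(\Delta\) is defined by fixing the bidegree and the \(\C^*\)-weight.
So, for large \(k\), ratios of these sections generate \(\C(M)\).
Therefore \(\dim\mathcal A_k\) is asymptotic to \(k^9\int_ML^9/9!\).

Since \eqref{eq:cubic} has multidegree \((1,1,1)\), the piece of degree \(m\) of the coordinate ring of \(X\) has dimension
\[(m_0+1)\binom{m_1+2}{2}(m_2+1)-m_0\binom{m_1+1}{2}m_2.\]
The leading part is \(m_0m_1m_2+m_1^2(m_0+m_2)/2\).
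In the coordinates \eqref{eq:delta}, this equals \(2q^3\alpha(1-\alpha^2-\rho^2)\).

The lattice points of \(k\Delta\) are given by the integers \(m_1\), \(m_1'\), and \((m_2-m_0)/q\), subject to one parity condition on \(m_1\) and one on \(m_1'\).
So the lattice measure on \(\Delta\) is \(2pq\,d\alpha\,d\alpha'\,d\rho\).
We get
\[\int_ML^9=8\cdot9!\,p^4q^4\int_\Delta\alpha\alpha'(1-\alpha^2-\rho^2)(1-\alpha'^{\,2}-\rho^2)\,d\alpha\,d\alpha'\,d\rho.\]
Without the inequality \(\alpha+\alpha'\leq1\), the integral would be
\[2\int_0^1\left(r^3-\tfrac34r^4\right)^2dr=\tfrac1{28},\qquad\text{where } r=1-|\rho|.\]
The region \(\alpha+\alpha'\geq1\) is a union of two simplices, and contributes \(631/40320\).
The difference is \(809/40320\).
\end{proof}

\begin{proposition}\label{prop:A}
The integral \(T_A=\int_A(1+L)^9(1+H)^{-3}(1+H')^{-3}\) is given by
\[T_A=92484\,p^2q^2-50904\,pq(p+q)+7776\,(p^2+q^2)+22680\,pq-2916\,(p+q)+324.\]
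\end{proposition}
\begin{proof}
Set \(D=D_0+D_\infty\).
By \eqref{eq:S}, the scheme \(A\) is a complete intersection of classes \(3H-pD\) and \(3H'-qD\) in a weighted blow-up of \(\P^3\times\P^3\).
Each of the two centres is a copy of \(\P^1\times\P^1\), with \(e_C(z)=(H+pz)^{-2}(H'+qz)^{-2}\).
By Lemma~\ref{lem:blow} and Proposition~\ref{prop:charts}, we have on \(A\)
\[
\begin{aligned}
L^4&=(864-2\cdot65)\,p^2q^2,& L^3H&=(216-2\cdot7)\,p^2q,& L^2HH'&=(72-2)\,pq,\\
L^2H^2&=36\,p^2,& LH^2H'&=18\,p,& H^2H'^{\,2}&=9,
\end{aligned}
\]
together with the symmetric identities and \(H^3=H'^{\,3}=0\).
Now expand the integrand.
\end{proof}

\begin{proposition}\label{prop:Gamma}
The two corrections to \eqref{eq:two} from the strict transform of \(\Gamma\) cancel.
\end{proposition}
\begin{proof}
On \(\Gamma\), the classes \(H,H',D_0,D_\infty\) have degrees \(p,q,1,1\), so \(L\) has degree \(2pq\).
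On the strict transform, \(y\) has degree \(-pq\).
Exactly \(p\) points of \(P\) have \(w=2\), and exactly \(q\) have \(w'=2\).
Hence, on this curve,
\[L+4y=2y,\qquad H+wy=H'+w'y=y.\]
So \(\Theta\) becomes \((1+2(y+z))^9(1+y+z)^{-5}\), whose part of degree \(4\) is \(256(y+z)^4\).

The ten functions \(\xi_i,\eta_i,\xi_i',\eta_i',\sigma_i^q/\sigma_i'^{\,p}-1\), for \(i=1,2\), are normal coordinates along all of \(\Gamma-P\).
They satisfy two quadratic relations.
Each has weighted order \(1\) at \(P\), and after division by \(\epsilon\) they are normal coordinates on \(M_1\).
So \(e_C=4(y+z)^{-8}\) in \(M_1\).
The five functions with \(i=1\) vanish on \(A_1\), so \(e_C=4(y+z)^{-3}\) there.
The curve \(\Gamma\) is a double cover of its image in \(M\), since \(t\) and \(1/t\) are identified.
The total correction is therefore
\[\left(-\tfrac12\cdot2^9\cdot4+256\cdot4\right)\deg y=0.\qedhere\]
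\end{proof}

We turn to the surfaces.
On \(B_\zeta\cong S\), we have \(H=0\), \(L=2pH'\), and \(\int H'^{\,2}=3\).
The strict transform \(\widetilde B_\zeta\) is the blow-up of \(S\) at the points \(G_{\zeta'}\).
On the slice \(\sigma_1=1\) or \(\sigma=1\), its normal cone in \(M_1\) is the product of two factors.
The first is the four-dimensional weighted tangent cone of the slice of \(X\), twisted by \(y\).
The second is the bundle \(O(H'+w'y)^{\oplus3}\).
In \(A_1\), the normal cone is the tangent cone of \(S\) at \(G_\zeta\), twisted by \(y\).
The union of the \(\widetilde B_\zeta\) with \(\zeta\neq1\) is an \'etale double cover of its image in \(M_1\), and the halving in the definition of \(\kappa\) accounts for this.
So \(\widetilde B_\zeta\) contributes to \eqref{eq:two} the number
\begin{equation}\label{eq:B}
\int_{\widetilde B_\zeta}[z^0]\left(-\frac{\kappa\,(2pH'+4y+2z)^9}{(y+z)^4(H'+w'y+z)^3}+\frac{\delta\,\Theta}{(y+z)^2}\right).
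\end{equation}
Here \(\Theta\) is a power series, and the displayed denominators are expanded in powers of \(1/z\).
By Lemma~\ref{lem:blow}, the number \eqref{eq:B} is the integral over \(B_\zeta\) with \(y=0\), plus a correction at each \(G_{\zeta'}\).
Call the former \(\beta_\zeta(p)\).

\begin{proposition}\label{prop:B}
We have
\[\beta_\zeta(p)=\begin{cases}-30240\,p^2+29484\,p-7560&\text{if }\zeta\neq1,\\-6480\,p^2+7776\,p-2268&\text{if }\zeta=1.\end{cases}\]
\end{proposition}
\begin{proof}
Setting \(y=0\) in \eqref{eq:B} gives
\[\beta_\zeta(p)=-1536\,\kappa\,(36p^2-27p+6)+3\delta\,[z^2H'^{\,2}]\,\frac{(1+2pH'+2z)^9(1+z)}{(1+wz)^3(1+H'+z)^3}.\]
The last coefficient is \(4176p^2-1998p+276\) for \(w=1\), and \(1584p^2-864p+132\) for \(w=2\).
Now use \eqref{eq:wdk}.
\end{proof}

It remains to collect the corrections at the points of \(P\).

\begin{proposition}\label{prop:P}
The total correction at \((G_\zeta,G_{\zeta'})\) is \(-6534\) if both \(\zeta\) and \(\zeta'\) equal \(1\).
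It is \(-42588\) if exactly one of them does, and \(-165480\) if neither does.
\end{proposition}
\begin{proof}
At this point, \(L\), \(H\), and \(H'\) vanish.
The class \(e_C\) is \(\kappa\kappa'y^{-9}\) for \(M\), where \(\kappa\kappa'\) accounts for the number of points of \(P\) with the same image.
It is \(\delta\delta'y^{-4}\) for \(A\), and \(\delta'y^{-2}\) for \(B_\zeta\).
So the two integrals in \eqref{eq:two} give the corrections \(-T_1\) and \(+T_2\), where
\[T_1=4^9\kappa\kappa',\qquad T_2=\delta\delta'\,[y^4]\,\frac{(1+4y)^9(1+y)}{(1+wy)^3(1+w'y)^3}.\]
The two terms of \eqref{eq:B} give \(+T_3\) and \(-T_4\), where
\begin{align*}
T_3&=2^9\kappa\delta'\,[y^2]\,\frac{(1+2y)^9}{(1+y)^4(1+w'y)^3},\\
T_4&=\delta\delta'\sum_{k=0}^2[y^kz^{4-k}]\,\frac{(1+2y+2z)^9(1+z)}{(1+wz)^3(1+z+(w'-1)y)^3}.
\end{align*}
To obtain \(T_4\), write \(\Theta\) in the variables \(y\) and \(y+z\).
Then note that the constant term of \(y^{k-2}(y+z)^{2-k}\) is \(1\) for \(k\leq2\) and \(0\) for \(k>2\).
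The surface \(B'_{\zeta'}\) gives the symmetric terms \(+T_3'\) and \(-T_4'\).
The values are as follows.
\[
\begin{array}{crrrrrr}
\toprule
(w,w')&T_1&T_2&T_3&T_3'&T_4&T_4'\\
\midrule
(2,2)&36864&27504&12672&12672&11259&11259\\
(1,2)&98304&40878&33792&17664&23964&12654\\
(1,1)&262144&51304&47104&47104&24424&24424\\
\bottomrule
\end{array}
\]
In each row, the total is \(-T_1+T_2+T_3+T_3'-T_4-T_4'\).
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:real}
Exactly \(N(p,q)\) linkages of ratio \(p:q\) pass through nine general points of \((\C^*)^2\), where \(N(p,q)\) is the polynomial in Theorem~\ref{thm:main}.
They have multiplicity one, and they avoid any proper closed set of linkages fixed in advance.
\end{theorem}
\begin{proof}
Let \(I\subset M_3\times((\C^*)^2)^9\) be defined by \(R(u_j,v_j)=0\) for \(j=1,\dots,9\).
At no point of \(M_3\) does \(R\) vanish identically, so the fibres of \(I\to M_3\) have dimension at most \(9\).
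The part of \(I\) over a proper closed subset of \(M_3\) therefore has dimension at most \(17\), and does not dominate \(((\C^*)^2)^9\).
Hence, for nine general points, all solutions lie in any prescribed dense open set of linkages.

The curve of a general linkage has only finitely many points at which \(F\) and \(F'\) have the common root \(0\) or \(\infty\).
By the same dimension count, none of the nine points is of this kind.
So the equation \(R(u_j,v_j)=0\) says precisely that the linkage passes through \((u_j,v_j)\).
By Lemma~\ref{lem:reduced}, the scheme \(I\) is generically reduced over the open set of general linkages.
By generic smoothness, a general fibre of \(I\to((\C^*)^2)^9\) is finite and reduced.
This fibre is the zero scheme of nine sections of \(L+4y+2z-E_3\), so its cardinality is the number \eqref{eq:two}.

There are \(q-1\) values \(\zeta\neq1\) and \(p-1\) values \(\zeta'\neq1\).
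Write \(\beta_*\) for the common value of \(\beta_\zeta\) with \(\zeta\neq1\).
By Propositions~\ref{prop:M}--\ref{prop:P}, the number \eqref{eq:two} equals
\[
\begin{split}
58248\,p^4q^4-T_A&+(q-1)\beta_*(p)+\beta_1(p)+(p-1)\beta_*(q)+\beta_1(q)\\
&-165480\,(p-1)(q-1)-42588\,(p+q-2)-6534.
\end{split}
\]
Expanding gives \(N(p,q)\).
For the Watt II six-bar, the sum reads
\[58248-23400-2\cdot972-6534=26370.\qedhere\]
\end{proof}

\end{document}
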